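\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{proposition}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\def\d{\delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\rt{\rtimes}
\def\ot{\otimes}
\def\h{\hookrightarrow}
\def\half{\frac12}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Jord}{Jord}

\title{A short proof of the classification of discrete series\\ of odd general spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Mati\'c which parametrizes the discrete series of split odd general spin groups over a $p$-adic field by admissible triples, including their description of the $\e$-function by Jacquet modules of tempered representations. As in their work, the classification is relative to cuspidal representations and their reducibility points. We add or delete one cuspidal representation at a time, and obtain the rule for restricting the $\e$-function from a Serre relation between partial Jacquet functors. No previous knowledge of strongly positive representations is needed.
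\end{abstract}

\section{Introduction}

The theorems of Harish-Chandra and Langlands build every irreducible representation of a reductive $p$-adic group out of discrete series of Levi subgroups. For classical groups, M{\oe}glin and Tadi\'c \cite{Moe1,MT} reduced the discrete series further, to cuspidal data. Their parameters are admissible triples, formed by a set of Jordan blocks, a cuspidal representation and a system of signs. Their starting point is a statement on cuspidal reducibility, the Basic Assumption, which for general spin groups is supplied by \cite{Moe2}. Kim and Mati\'c \cite{KM} proved the corresponding classification for the split odd general spin groups and shortened the argument considerably.

The purpose of this paper is to prove the theorem of \cite{KM}, with the same invariants, by a much shorter route. The proof differs from those of \cite{Moe1,MT,KM} in three respects.

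Firstly, we verify square-integrability only once, when a single cuspidal representation is added (Proposition \ref{up}). Together with the opposite operation, this produces all discrete series. In particular, we use neither the classification of strongly positive representations nor the description of their Jacquet modules, both of which are prerequisites of \cite{KM}.

Secondly, the behavior of the $\e$-function under the removal of two Jordan blocks follows from one identity (Lemma \ref{exchange}), which reduces to a computation in a product of three cuspidal representations of general linear groups. By allowing a Jordan block of size zero, we treat the smallest even block in the same step. This replaces the proofs of \cite[Theorem 3.18, Lemmas 4.8 and 4.9]{KM}.

Thirdly, admissibility, injectivity and surjectivity are proved together. We show that two elementary moves on triples preserve the number of discrete series having a given triple, and this number is evident when no move is possible.

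Here is the theorem, which is \cite[Theorem 1.1]{KM}. Its terms are explained in Definitions \ref{defjord}, \ref{defpairs}, \ref{defsingle} and \ref{deftriple}. We write $\Jord_\rho=\{a:(a,\rho)\in\Jord\}$, and $a_-$ is the predecessor of $a$ in this set.

\begin{thrm}\label{main}
The isomorphism classes of discrete series of the split odd general spin groups over a non-archimedean local field of characteristic zero are in bijection with the admissible triples. If $\s$ corresponds to $(\Jord,\s_c,\e)$, then the following holds.
\begin{enumerate}[(1)]
\item $\Jord(\s)=\Jord$, the partial cuspidal support of $\s$ is $\s_c$, and $\e_\s=\e$.
\item If the triple is of alternated type, then $\s$ is strongly positive.
\item Suppose that $\e((a_-,\rho),(a,\rho))=1$. Put $\Jord'=\Jord\setminus\{(a_-,\rho),(a,\rho)\}$. Let $\e'$ agree with $\e$ on the remaining blocks and pairs and, if $c<a_-<a<b$ are consecutive in $\Jord_\rho$, put
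\[
\e'((c,\rho),(b,\rho))=\e((c,\rho),(a_-,\rho))\,\e((a,\rho),(b,\rho)).
\]
Then $(\Jord',\s_c,\e')$ is admissible, and its discrete series $\s'$ satisfies
\[
\s\h\d([\nu^{-\frac{a_--1}{2}}\rho,\nu^{\frac{a-1}{2}}\rho])\rt\s'.
\]
Exactly one irreducible subrepresentation $\tau$ of the tempered representation
\[
T=\d([\nu^{-\frac{a_--1}{2}}\rho,\nu^{\frac{a_--1}{2}}\rho])\rt\s'
\]
is such that $\s$ is the unique irreducible subrepresentation of $\d([\nu^{\frac{a_-+1}{2}}\rho,\nu^{\frac{a-1}{2}}\rho])\rt\tau$. In each of the following cases, exactly one irreducible subrepresentation of $T$ has a constituent of the form $\theta\ot\pi$ in a Jacquet module, and it is $\tau$ if and only if the indicated sign is $1$.
\begin{enumerate}[(i)]
\item $b\in\Jord_\rho$ and $b_-=a$. The sign is $\e((a,\rho),(b,\rho))$, and
\[\theta=\d([\nu^{\frac{a_-+1}{2}}\rho,\nu^{\frac{b-1}{2}}\rho]).\]
\item $b=(a_-)_-$ exists. The sign is $\e((b,\rho),(a_-,\rho))$, and
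\[\theta=\d([\nu^{\frac{b+1}{2}}\rho,\nu^{\frac{a_--1}{2}}\rho])\times\d([\nu^{\frac{b+1}{2}}\rho,\nu^{\frac{a_--1}{2}}\rho]).\]
\item $a$ is even and $a_-=\min\Jord_\rho$. The sign is $\e(a_-,\rho)$, and
\[\theta=\d([\nu^{\half}\rho,\nu^{\frac{a_--1}{2}}\rho])\times\d([\nu^{\half}\rho,\nu^{\frac{a_--1}{2}}\rho]).\]
\end{enumerate}
\end{enumerate}
\end{thrm}

Two other approaches are known, and both use deep results beyond the cuspidal case. One obtains the Jacquet modules of discrete series from endoscopic character identities; see \cite{Moe2} and, for symplectic and orthogonal groups, \cite{Xu,At}. The other, due to Aubert, Moussaoui and Solleveld \cite{AMS}, covers general spin groups and uses the geometric classification of modules over affine Hecke algebras.

Most of our tools come from earlier work. Lemma \ref{socle} is Jantzen's lemma on highest derivatives \cite{Jan}; see also \cite{AM}. Proposition \ref{blocks} is a form of the computation with Plancherel measures in \cite[Proposition 2.1]{MT} and \cite{KM}, and the function $m_\pi$ in it encodes M{\oe}glin's extended cuspidal support. Moving a Jordan block goes back to \cite{Moe1}, and its effect on the $\e$-function was determined, with the classification at hand, in \cite[Section 8]{Tad3}. Singling out a summand of $T$ by its Jacquet modules is done in \cite{Tad3,KM}. The idea of showing that the Langlands quotient is the only non-tempered subquotient is Mui\'c's \cite{Mu}. Serre relations for restriction functors are familiar from the theory of affine Hecke algebras \cite{Gr,EK}. Our contribution is to prove the one-step statements before the classification, and to deduce the classification from them by means of the Serre relation.

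Section 2 lists the results which we quote. Section 3 treats the Jordan blocks and the signs of pairs, and Section 4 the signs of single blocks. Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

Let $F$ be a finite extension of $\mathbb{Q}_p$, let $G_n$ be the split group $GSpin_{2n+1}(F)$, and put $\nu=|\det|_F$. Representations are smooth, complex and of finite length. A discrete series is irreducible, has unitary central character, and is square-integrable modulo the center. The standard Levi subgroups of $G_n$ have the form $GL_{n_1}\times\dots\times GL_{n_k}\times G_m$ \cite{As}. We write $\times$ and $\rt$ for normalized induction, and $\mu^*(\pi)$ for the sum of the semisimplified normalized Jacquet modules of $\pi$ with respect to $GL_k\times G_{n-k}$, $0\le k\le n$. The symbol $\le$ between representations refers to the Grothendieck group.

The Weyl group permutes the general linear factors and replaces a representation $\theta$ of such a factor by $\check\theta=\tilde\theta\ot(\omega\circ\det)$, where $\omega$ is the central character of the representation of $G_m$. It does not change the latter representation \cite{Kim}. So the cuspidal support of an irreducible representation has a well-defined component on some $G_m$, the \emph{partial cuspidal support}. We fix a unitary irreducible cuspidal representation $\s_c$, with central character $\omega$, and consider only representations whose irreducible subquotients have partial cuspidal support $\s_c$.

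A \emph{letter} is an irreducible cuspidal representation $x=\nu^e\rho$ of a general linear group, where $\rho$ is unitary and $e\in\mathbb{R}$ is the exponent. Put $x+k=\nu^kx$ and $-x=\check x$. A \emph{line} is a set $x+\mathbb{Z}$. It is \emph{symmetric} if it contains $-x$, that is, if $\check\rho\cong\rho$ and $2e\in\mathbb{Z}$. When the line is understood, we identify a letter with its exponent. An inequality between two letters includes the assertion that they lie on the same line.

For a segment $\Delta=[y,x]=\{y,y+1,\dots,x\}$, let $\d(\Delta)=\d[y,x]$ be the unique irreducible subrepresentation of $x\times(x-1)\times\dots\times y$. Empty segments are omitted. On a symmetric line put $\d_x=\d[-x,x]$, so that $\d_{-1/2}\rt\pi=\pi$. By \cite{Zel}, $\d[y,x]\h\d[z+1,x]\times\d[y,z]$, and $\d(\Delta)\times\d(\Gamma)\cong\d(\Gamma)\times\d(\Delta)$ is irreducible unless $\Delta$ and $\Gamma$ are linked, which means that their union is a segment different from both.

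For a letter $x$, let $D_x\pi$ be the coefficient of $x$ in $\mu^*(\pi)$. For a sequence of letters $w=(x_1,\dots,x_k)$, put $D_w=D_{x_k}\cdots D_{x_1}$. We say that $\pi$ \emph{begins with} $w$ if $D_w\pi\ne0$, and that $w$ is a \emph{word} of $\pi$ if $D_w\pi\ge\s_c$. The words of an irreducible representation differ from each other by permutations and changes of sign. Put
\[
D_{[y,x]}=D_yD_{y+1}\cdots D_x,\qquad D_x^{(2)}=\tfrac12D_x^2,\qquad D^{(2)}_{[y,x]}=D_y^{(2)}D_{y+1}^{(2)}\cdots D_x^{(2)}.
\]
Then $D_{[y,x]}\pi$ and $D^{(2)}_{[y,x]}\pi$ are the coefficients of $\d[y,x]$ and of $\d[y,x]\times\d[y,x]$ in $\mu^*(\pi)$. Indeed, in each case the non-increasing arrangement of the letters has the same multiplicity, $1$ or $2^{x-y+1}$, in the Jacquet module of this irreducible representation as in that of the full product of its letters.

We quote the following results.

\begin{enumerate}[(P1)]
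\item \emph{Structural formula} \cite[Theorem 3.4]{Kim}. If $[y,x]$ lies on a symmetric line and $\mu^*(\pi)=\sum\theta\ot\pi'$, then
\[
\mu^*(\d[y,x]\rt\pi)=\sum_{y-1\le i\le j\le x}\ \sum\ \d[-i,-y]\times\d[j+1,x]\times\theta\ot\d[i+1,j]\rt\pi'.
\]

\item \emph{Casselman's criterion} \cite[Proposition 4.2]{As}. If a discrete series begins with a non-empty sequence of letters from one line, then the sum of their exponents is positive.

\item \emph{Langlands classification} \cite{Ko}. A non-tempered irreducible representation of $G_n$ begins with a sequence $(u,u-1,\dots,-v)$ of negative sum. If $\s$ is a discrete series and $\Delta$ has positive sum, then $\d(\Delta)\rt\s$ has a unique irreducible quotient, which is not tempered. An irreducible representation of $GL_n$ embeds in a product $\d(\Delta_1)\times\dots\times\d(\Delta_r)$ in which the midpoints of the segments are non-decreasing.

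\item \emph{Harish-Chandra's theory} \cite[Chapter 5]{Sil1}, \cite{Wa}, \cite[Section 2]{BG}. An irreducible tempered $\tau$ embeds in some $\theta_1\times\dots\times\theta_r\rt\s'$ with all factors discrete series, and $\tau$ determines $\s'$. Let $\mu$ denote the Plancherel function, that is, the inverse of the scalar given by composing the two standard intertwining operators between opposite parabolic subgroups. If $\s$ is a discrete series and $x\ge0$ lies on a symmetric line, then $\mu(\nu^s\d_x\ot\s)$ vanishes at $s=0$ to order $2$ or $0$. In the first case $\d_x\rt\s$ is irreducible. In the second it is the direct sum of two non-isomorphic irreducible representations.

\item \emph{Cuspidal rank one} \cite{Sil2,Sh}. Let $\rho,\rho'$ be unitary letters and $s$ real. If $\check\rho\not\cong\rho$, then $\nu^s\rho\rt\s_c$ is irreducible. If $\check\rho\cong\rho$, there is $\alpha_\rho\ge0$ such that it reduces exactly for $s=\pm\alpha_\rho$ and, up to factors without real zeros or poles,
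\[
\mu(\nu^s\rho\ot\s_c)=\frac{s^2}{s^2-\alpha_\rho^2},\qquad
\mu(\nu^s\rho\ot\rho')=\begin{cases}s^2/(s^2-1)&\text{if }\rho'\cong\rho,\\ 1&\text{otherwise.}\end{cases}
\]

\item \emph{Basic Assumption} (\cite{Moe2}, in particular Th\'eor\`eme 3.1.1; see also \cite[Section 2]{AMS}). We have $2\alpha_\rho\in\mathbb{Z}$. Moreover, $\alpha_\rho\notin\mathbb{Z}$ exactly when $L(s,\rho,\mathrm{Sym}^2\ot\omega^{-1})$ has a pole at $s=0$, and $\alpha_\rho\ge1$ for only finitely many $\rho$.
\end{enumerate}

The line through $\nu^{\alpha_\rho}\rho$, and its letters, are called \emph{good}. Good lines are symmetric.

Let $\one_P$ be $1$ if the statement $P$ holds and $0$ otherwise. A special case of (P1) is the \emph{Leibniz rule}
\[
D_z(\d[y,x]\rt\pi)=\one_{z=x}\,\d[y,x-1]\rt\pi+\one_{z=-y}\,\d[y+1,x]\rt\pi+\d[y,x]\rt D_z\pi .
\]
Applying it twice gives
\begin{equation}\label{shrink}
D_x^{(2)}(\d_x\rt\pi)=\d_{x-1}\rt\pi\qquad\text{if $x>0$ and $D_x\pi=0$.}
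\end{equation}
We also have
\begin{gather}
D_xD_y=D_yD_x\qquad\text{if }y\ne x\pm1,\label{comm}\\
2D_xD_{x+1}D_x=D_x^2D_{x+1}+D_{x+1}D_x^2.\label{serre}
\end{gather}
The first relation holds because $x\times y$ is irreducible. For the second, the Serre relation, recall from \cite{Zel} that there are two irreducible representations with cuspidal support $\{x,x,x+1\}$, namely the products of $x$ with the two subquotients of $x\times(x+1)$. Their cuspidal Jacquet modules are $2(x+1,x,x)+(x,x+1,x)$ and $2(x,x,x+1)+(x,x+1,x)$, so each contributes equally to the two sides.

If a word of $\pi$ ends with $x$, and $x\rt\s_c$ is irreducible, then replacing this last letter by $-x$ gives another word of $\pi$. We call this a \emph{flip}. Finally, exactness of the Jacquet functor gives the following principle.
\begin{itemize}
\item[$(*)$] If $W\subset V$ and $D_wW=D_wV$, then $W$ contains every irreducible subrepresentation of $V$ which begins with $w$.
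\end{itemize}

\begin{lemma}\label{socle}
Let $x>0$ be good, and let $x^k=x\times\dots\times x$ with $k$ factors.
\begin{enumerate}[(1)]
\item If $\pi_0$ is irreducible and $D_x\pi_0=0$, then $x^k\rt\pi_0$ has a unique irreducible subrepresentation $\pi$, and $D_x^k\pi=k!\,\pi_0$.
\item Every irreducible $\pi$ with $D_x^k\pi\ne0$ and $D_x^{k+1}\pi=0$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule gives $D_x^k(x^k\rt\pi_0)=k!\,\pi_0$. By Frobenius reciprocity each irreducible subrepresentation already contributes $k!\,\pi_0$, which proves (1). In (2), the part of the Jacquet module of $\pi$ whose general linear component has cuspidal support $\{x,\dots,x\}$ is a non-zero direct summand. It has an irreducible quotient $x^k\ot\pi_0$. Then $\pi\h x^k\rt\pi_0$, and $D_x\pi_0\le D_x^{k+1}\pi=0$.
\end{proof}

\section{Invariants of discrete series I: Jordan blocks and signs of pairs}

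From now on $\s$, $\s'$ and $\s''$ denote discrete series.

\begin{definition}\label{defjord}
A \emph{block} of $\s$ is a good letter $x\ge0$ such that $\d_x\rt\s$ is irreducible. Let $J(\s)$ be the set of blocks, and let $J^+(\s)$ be obtained from it by adding the letter $-\half$ of each non-integral good line. We put $\Jord(\s)=\{(a,\rho):\nu^{(a-1)/2}\rho\in J(\s)\}$.
\end{definition}

By (P6), this is the set $\Jord(\s)$ of \cite{KM}. Note that $\d_x\rt\s$ is irreducible for all $x\in J^+(\s)$.

Let $\pi$ be irreducible, with a word $(x_1,\dots,x_k)$. For $x\ge0$ on a symmetric line of twists of $\rho$, put
\[
n_\pi(x)=\#\{l:x_l=x\}+\#\{l:x_l=-x\},\qquad
m_\pi(x)=\one_{x\notin\alpha_\rho+\mathbb{Z}_{\ge0}}+n_\pi(x)-n_\pi(x+1).
\]
These numbers depend only on the cuspidal support of $\pi$.

\begin{proposition}\label{blocks}
The words of $\s$ consist of good letters, and $m_\s(x)=\one_{x\in J(\s)}$ for every good $x\ge0$. In particular $J(\s)$ is finite, and $J(\s_c)$ consists of the good letters with $0\le x<\alpha_\rho$.
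\end{proposition}

\begin{proof}
Let $x\ge0$ lie on a symmetric line. Embed $\d_x$ in $x\times\dots\times(-x)$ and $\s$ in some $x_1\times\dots\times x_k\rt\s_c$. Standard intertwining operators are compatible with these embeddings and factor into operators of rank one \cite[Section IV]{Wa}. Put $f(s)=s^2/(s^2-1)$ and $g(s)=s^2/(s^2-\alpha_\rho^2)$. By (P5), $\mu(\nu^s\d_x\ot\s)$ has the same order at $0$ as
\[
\prod_ig(s+i)\cdot\prod_{i<j}f(2s+i+j)\cdot\prod_y\prod_if(s+i-y).
\]
Here $i,j\in[-x,x]$, and $y$ runs over the exponents of those among the $2k$ letters $\pm x_l$ which are of the form $\nu^y\rho$. The first product has order $2\cdot\one_{x\in\mathbb{Z}}-2\cdot\one_{x\in\alpha_\rho+\mathbb{Z}_{\ge0}}$. The second has order $2\lceil x\rceil-2\lfloor x\rfloor=2\cdot\one_{x\notin\mathbb{Z}}$. Since
\[
\prod_if(t+i)=\frac{(t-x)(t+x)}{(t-x-1)(t+x+1)},
\]
the third has order $2n_\s(x)-2n_\s(x+1)$. The total is $2m_\s(x)$. By (P4), $m_\s(x)$ is $1$ if $\d_x\rt\s$ is irreducible and $0$ otherwise.

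On a symmetric line which is not good, $m_\s(x)\le1$ says that $n_\s(x)\le n_\s(x+1)$ for all $x\ge0$. Hence $n_\s$ vanishes there.

For a non-symmetric line $L$ we argue as in \cite{Tad1}. Suppose that a word of $\s$ meets $L\cup(-L)$. Its last letter from $-L$ can be moved to the end by (\ref{comm}) and flipped. After all letters from $-L$ have been flipped, we move the letters from $L$ to the front. By (P2) their sum is positive. Interchanging $L$ and $-L$ shows that the opposite number is positive too, a contradiction.
\end{proof}

\begin{remark}
The proof shows that (P6) is equivalent to the finiteness of the set $\Jord(\s_c)$ defined in \cite{KM}, so it is already needed for Theorem \ref{main} to hold for $\s_c$ itself. It is the only result of endoscopic origin that we use.
\end{remark}

Let $\tau$ be irreducible and tempered, with good letters. By (P4), $\tau\h\d_{y_1}\times\dots\times\d_{y_r}\rt\s'$ with $y_l\ge0$ good. Counting letters, we get for good $x\ge0$
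\begin{equation}\label{temp}
m_\tau(x)=\one_{x\in J(\s')}+2\,\#\{l:y_l=x\}.
\end{equation}
So $m_\tau\ge0$, the function $m_\tau$ determines $J(\s')$ and the $y_l$, and $\tau$ is a discrete series if $m_\tau\le1$.

The next two propositions describe how one letter is deleted and added.

\begin{proposition}\label{down}
\begin{enumerate}[(1)]
\item Suppose that $\tau=D_x\s\ne0$. Then $x>0$, $x\in J(\s)$, $\tau$ is irreducible and tempered, $D_x\tau=0$, and $\s$ is the unique irreducible subrepresentation of $x\rt\tau$. For good $z\ge0$,
\begin{equation}\label{mstep}
m_\tau(z)=m_\s(z)-\one_{z=x}+\one_{z=x-1}.
\end{equation}
\item If $x\in J(\s)$, $x\ge1$ and $x-1\notin J(\s)$, then $D_x\s\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (P2), $x>0$. Let $\pi\le D_x\s$ be irreducible. If $\pi$ is not tempered, it begins with a sequence $(u,\dots,-v)$ of negative sum. These letters are good, so $v\ge u+1$ and the sum is at most $-v$. Now $\s$ begins with $(x,u,\dots,-v)$. If $x$ is on the same line as $u$, then (P2) forces $x>v$, so $x\ge u+2$. In any case (\ref{comm}) shows that $\s$ begins with $(u,\dots,-v)$, contrary to (P2). Thus $\pi$ is tempered.

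By counting letters, $m_\pi$ is given by the right side of (\ref{mstep}). As $m_\pi\ge0$, we get $x\in J(\s)$ and $m_\pi(x)=0$. The first of these conclusions applies to every discrete series. Together with (\ref{temp}) and the Leibniz rule, it shows that for each irreducible tempered $\tau'$ with good letters and each good $z\ge0$,
\begin{equation}\label{vanish}
m_{\tau'}(z)=0\quad\Longrightarrow\quad D_z\tau'=0.
\end{equation}
Hence $D_x\pi=0$ for every $\pi$ as above. So $D_x^2\s=0$, and Lemma \ref{socle} gives the remaining assertions.

(2) Suppose that $D_x\s=0$. By (\ref{shrink}), $D_x^{(2)}$ takes the irreducible representation $\d_x\rt\s$ to $\d_{x-1}\rt\s$, which is killed by $D_x$. By Lemma \ref{socle}, $\d_{x-1}\rt\s$ is irreducible, so $x-1\in J(\s)$.
\end{proof}

\begin{proposition}\label{up}
Let $x>0$ be good and $x\notin J(\s')$. If $x-1\in J^+(\s')$, let $\tau=\s'$. Otherwise let $\tau$ be either irreducible summand of $\d_{x-1}\rt\s'$. Then there is a unique discrete series $\s$ with $D_x\s=\tau$.
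\end{proposition}

\begin{proof}
We have $D_x\tau=0$ by (\ref{vanish}). So $x\rt\tau$ has a unique irreducible subrepresentation $\pi$, and $D_x\pi=\tau$. By Proposition \ref{down}, $\pi$ is the only candidate for $\s$. Counting letters gives $m_\pi\le1$, so it suffices to show that $\pi$ is tempered. Put $p=x$ in the first case and $p=1-x$ in the second, and let
\[
I=\d[p,x]\rt\s'.
\]

We first show that $\pi$ is a proper subrepresentation of $I$. In the first case we must show that $I=x\rt\s'$ reduces. If it does not, then $(-x)\rt\s'\cong x\rt\s'$, and
\[
\d_x\rt\s'\h\d[1-x,x]\times(-x)\rt\s'\cong x\times\d[1-x,x]\rt\s'\h x^2\rt(\d_{x-1}\rt\s').
\]
Since $\d_{x-1}\rt\s'$ is irreducible, the right side has a unique irreducible subrepresentation by Lemma \ref{socle}. The left side has two, a contradiction. In the second case both $\pi$ and $I$ lie in $V=x\times\d_{x-1}\rt\s'$, and $D_xI=\d_{x-1}\rt\s'=D_xV$. So $\pi\subset I$ by $(*)$, and $\pi\ne I$ because $D_x\pi\ne D_xI$.

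By (P3), $I/\pi$ has a non-tempered quotient. It is therefore enough to show that $I$ has at most one non-tempered composition factor, counted with multiplicity. Suppose that $I$ begins with a sequence $(u,u-1,\dots,-v)$ of negative sum. By the Leibniz rule, this sequence is a shuffle of three pieces:
\[
\text{an initial part of }(x,\dots,p),\quad\text{an initial part of }(-p,\dots,-x),\quad\text{a beginning $w$ of }\s',
\]
and the first two have together at most $x-p+1$ letters. In the piece containing $-v$, the last maximal run of consecutive letters has negative sum. This piece is not $w$, since that run could be moved to the front of $w$ by (\ref{comm}). It is not the first piece, whose sum is positive. So it is the second, and it is all of $(-p,\dots,-x)$, as the proper initial parts have non-negative sum.

Hence $v=x$, $u\le x-1$, the first piece is empty, and $w=(u,\dots,1-p)$. If $p=1-x$, then $w$ is empty because $u<x$. If $p=x$, then $w$ is empty by (P2). Thus every non-tempered subquotient of $I$ begins with $(-p,\dots,-x)$, and $D_{[-x,-p]}I=\s'$. Since $\s'$ is irreducible, there is only one such composition factor.
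\end{proof}

\begin{corollary}\label{segment}
Let $-\half\le y<x$ be good letters.
\begin{enumerate}[(1)]
\item Suppose that $x\in J(\s)$ and that $\s$ has no block strictly between $y$ and $x$. Put $\tau=D_{[y+1,x]}\s$.
\begin{enumerate}[(a)]
\item If $\tau\ne0$, then $\tau$ is irreducible and tempered, and $\s$ is the unique irreducible subrepresentation of $\d[y+1,x]\rt\tau$.
\item If $y\notin J^+(\s)$, then $\tau$ is a discrete series and $J(\tau)=(J(\s)\setminus\{x\})\cup\{y\}$.
\item If $y\in J(\s)$ and $\tau\ne0$, then $\tau\h\d_y\rt\s'$ for a unique $\s'$. We have $J(\s')=J(\s)\setminus\{y,x\}$ and $\s\h\d[-y,x]\rt\s'$.
\end{enumerate}
\item Suppose that $y\ge0$ and $J(\s')\cap[y,x]=\emptyset$. For each of the two irreducible summands $\tau$ of $\d_y\rt\s'$ there is a unique $\s$ with $J(\s)=J(\s')\cup\{y,x\}$ and $D_{[y+1,x]}\s=\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
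Apply Proposition \ref{down} to $x,x-1,\dots,y+1$ in turn. By (\ref{temp}) and (\ref{mstep}), every step before the last gives a discrete series, and the last gives all of (1) except the assertions about embeddings of $\s$. If $\tau\ne0$, we also obtain $\s\h V=x\times\dots\times(y+1)\rt\tau$. By (\ref{vanish}), $D_z\tau=0$ for $z\in[y+1,x]$. Hence $D_{[y+1,x]}$ takes both $V$ and its subrepresentation $\d[y+1,x]\rt\tau$ to $\tau$. By $(*)$, the latter contains $\s$. It has no other irreducible subrepresentation, since each of them contributes $\tau$ by Frobenius reciprocity.

In (c), both $\s$ and $\d[-y,x]\rt\s'$ lie in $V'=\d[y+1,x]\times\d_y\rt\s'$. The Leibniz rule gives
\begin{equation}\label{DI}
D_{[y+1,x]}(\d[-y,x]\rt\s')=\d_y\rt\s'=D_{[y+1,x]}V',
\end{equation}
so $(*)$ applies again. For existence in (2), apply Proposition \ref{up} to $y+1,\dots,x$ in turn. Uniqueness follows from (a).
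\end{proof}

\begin{definition}\label{defpairs}
For consecutive elements $y<x$ of $J^+(\s)$, put $\e_\s(y,x)=1$ if $D_{[y+1,x]}\s\ne0$, and $\e_\s(y,x)=-1$ otherwise.
\end{definition}

By Corollary \ref{segment}, the sign is $1$ exactly when $\s$ embeds in some $\d[y+1,x]\rt\pi$. For $y\ge0$ this is the definition used in \cite{KM}.

We now have two kinds of \emph{moves} $\s\to\s'$ between discrete series.
\begin{itemize}
\item The \emph{slide} of $x$ is defined when $D_x\s\ne0$ and $x-1\notin J(\s)$, and gives $\s'=D_x\s$. It replaces the block $x$ by $x-1$, or deletes it if $x=\half$.
\item The \emph{removal} of $(y,x)$ is defined when $y<x$ are consecutive in $J(\s)$ and $\e_\s(y,x)=1$, and gives the $\s'$ of Corollary \ref{segment}(1)(c).
\end{itemize}
In both cases $\s\h\d(\Gamma)\rt\s'$, where $\Gamma=\{x\}$ or $\Gamma=[-y,x]$, respectively. If $D_x\s\ne0$, then either the slide of $x$ or the removal of $(x-1,x)$ is defined. In the situation of Corollary \ref{segment}(2), exactly two discrete series give $\s'$ by the removal of $(y,x)$. We call them \emph{twins}.

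The effect of the moves on the signs is governed by the following identity.

\begin{lemma}\label{exchange}
Let $x<b$ be consecutive in $J(\s)$, let $-\half\le y<x$, and suppose that $\s$ has no block strictly between $y$ and $x$. Then
\begin{equation}\label{key}
D_{[y+1,b]}\,D_{[y+1,x]}\,\s=D^{(2)}_{[y+1,x]}\,D_{[x+1,b]}\,\s,
\end{equation}
and this element is non-zero if and only if both $D_{[y+1,x]}\s$ and $D_{[x+1,b]}\s$ are non-zero.
\end{lemma}

\begin{proof}
First let $y=x-1$. The operator $D_x$ commutes with $D_{[x+2,b]}$, and $D_x^2\s=0$. So (\ref{serre}) gives
\[
D_{[x,b]}D_x\s=D_xD_{x+1}D_xD_{[x+2,b]}\s=D_x^{(2)}D_{[x+1,b]}\s .
\]
If this is non-zero, so are $D_x\s$ and $D_{[x+1,b]}\s$. Conversely, suppose that these two are non-zero. By Corollary \ref{segment}, $\s\h\d[-x,b]\rt\s''$ for some $\s''$. Hence $\s\h\d[x,b]\rt\pi$ for an irreducible subquotient $\pi$ of $\d[-x,x-1]\rt\s''$. The Leibniz rule gives $D_x\s\le\d[x,b]\rt D_x\pi$, so $D_x\pi\ne0$. By Frobenius reciprocity,
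\[
D_x^2D_{[x+1,b]}\s=D_xD_{[x,b]}\s\ge D_x\pi\ne0 .
\]

If $y<x-1$, then $D_x\s$ is a discrete series with consecutive blocks $x-1<b$. By induction on $x-y$, the left side of (\ref{key}) equals $D^{(2)}_{[y+1,x-1]}D_{[x,b]}D_x\s$, and it is non-zero exactly when $D_{[y+1,x]}\s$ and $D_{[x,b]}D_x\s$ are. Both assertions now follow from the first case.
\end{proof}

\begin{lemma}\label{far}
Let $\s\to\s'$ be a move.
\begin{enumerate}[(1)]
\item If $u<v$ are consecutive in $J^+(\s)$ and neither is slid or removed, then $\e_{\s'}(u,v)=\e_\s(u,v)$.
\item Let the move be the slide of $x$. If $x$ has a successor $b$ in $J(\s)$, then $\e_{\s'}(x-1,b)=\e_\s(x,b)$. If $x\ge1$ has a predecessor $c$ in $J^+(\s)$, then $\e_{\s'}(c,x-1)=\e_\s(c,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The segment $\Delta=[u+1,v]$ consists of positive letters, and contains no block which is slid or removed. Hence $D_\Delta\s\le\d(\Gamma)\rt D_\Delta\s'$ by the Leibniz rule. Conversely, if $D_\Delta\s'\ne0$, then $\s'\h\d(\Delta)\rt\pi$ for some $\pi$. The segments $\Gamma$ and $\Delta$ are not linked. For a slide this is because $v\ne x-1$ and $u\ne x$. For a removal on the same line, either $\Delta\subset\Gamma$ or $u>x$. Thus $\s\h\d(\Delta)\times\d(\Gamma)\rt\pi$, and $D_\Delta\s\ne0$.

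(2) The first equality is Lemma \ref{exchange} with $y=x-1$. The second holds because $D_{[c+1,x-1]}\s'=D_{[c+1,x]}\s$.
\end{proof}

Recall that $\s$ is \emph{strongly positive} if all letters in every embedding $\s\h x_1\times\dots\times x_k\rt\s_c$ have positive exponents.

\begin{corollary}\label{positive}
If $\s$ admits no removal, then its words consist of positive letters. In particular, $\s$ is strongly positive.
\end{corollary}

\begin{proof}
The first letter $x$ of a word is positive, and $\s\to D_x\s$ is a slide. By Lemma \ref{far}, $D_x\s$ admits no removal. Use induction on the length of the word.
\end{proof}

\begin{thrm}\label{pairs}
Let $\s\to\s'$ be the removal of $(y,x)$, and put $\tau=D_{[y+1,x]}\s$. Let $c$ be the predecessor of $y$ and $b$ the successor of $x$ in $J^+(\s)$. Each of the following holds whenever the elements which it mentions exist.
\begin{enumerate}[(1)]
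\item $\e_\s(x,b)=1$ if and only if $D_{[y+1,b]}\tau\ne0$. This is the case for exactly one of $\s$ and its twin.
\item $\e_\s(c,y)=1$ if and only if $D^{(2)}_{[c+1,y]}\tau\ne0$. This is the case for exactly one of $\s$ and its twin.
\item If $\e_\s(x,b)=1$ and $\s\to\s''$ is the removal of $(x,b)$, then $\s''=D_{[y+1,b]}\s'$.
\item $\e_{\s'}(c,b)=\e_\s(c,y)\,\e_\s(x,b)$.
\end{enumerate}
\end{thrm}

\begin{proof}
The equivalence in (1) is Lemma \ref{exchange} for $y<x<b$, read on the left side of (\ref{key}). The one in (2) is the same lemma for $c<y<x$, read on the right side. By the Leibniz rule and (\ref{shrink}),
\begin{equation}\label{two}
D_{[y+1,b]}(\d_y\rt\s')=\d_y\rt D_{[y+1,b]}\s',\qquad D^{(2)}_{[c+1,y]}(\d_y\rt\s')=\d_c\rt\s'.
\end{equation}
Both are irreducible, since $y$ is a block of the discrete series $D_{[y+1,b]}\s'$ and $c\in J^+(\s')$. So each of the two operators is non-zero on exactly one summand of $\d_y\rt\s'$. This proves (1) and (2).

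In (3), both sides of (\ref{key}) are non-zero. By (\ref{two}), applied to the two removals, the left side is $\d_y\rt D_{[y+1,b]}\s'$ and the right side is $\d_y\rt\s''$. Now use the uniqueness in (P4).

By (1) and (2), the right side of (4) does not change when $\s$ is replaced by its twin. So we may assume that $\e_\s(x,b)=1$. Then $\e_\s(c,y)=\e_{\s''}(c,y)$ by Lemma \ref{far}. This equals $\e_{\s'}(c,b)$, because $D_{[c+1,y]}\s''=D_{[c+1,b]}\s'$ by (3).
\end{proof}

\section{Invariants of discrete series II: signs of single blocks}

Single blocks receive signs on the non-integral good lines, and on the good lines with $\alpha_\rho=0$. By Proposition \ref{blocks}, the latter are the integral good lines on which $\s_c$ has no block. Given the signs of pairs, it suffices to fix one sign on each such line. Only the case $\alpha_\rho=0$ requires work. There we use the normalization of Tadi\'c \cite{Tad2}, as \cite{KM} does.

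Fix a good line with $\alpha_\rho=0$, and a labeling $\rho\rt\s_c=\tau_1\oplus\tau_{-1}$. Summing the formula of Proposition \ref{blocks}, we get on this line
\begin{equation}\label{count}
n_\s(t)=\#\{x\in J(\s):x\ge t\}\qquad(t\ge0).
\end{equation}
Suppose that $\s$ has blocks on the line, and let $z$ be the largest. Their number $n_\s(0)$ is even, so $z\ge1$. Every word of $\s$ contains $0$, contains exactly one letter $\pm z$, and contains no letter of this line of larger absolute value. Put
\[
S(\s)=\{i\in\{1,-1\}:D_{[1,z]}D_w\s\ge\tau_i\text{ for some sequence }w\}.
\]
In other words, $i\in S(\s)$ if a Jacquet module of $\s$ has a constituent $\theta\ot\d[1,z]\ot\tau_i$. The use of flips in the next proof is adapted from \cite[Section 4]{KM}.

\begin{lemma}\label{suffix}
If a move $\s\to\s'$ does not remove $z$, then $S(\s)\subset S(\s')$. If it does not slide $z$ either, then $S(\s)=S(\s')$.
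\end{lemma}

\begin{proof}
If $z$ stays in place, then $S(\s')\subset S(\s)$, because $D_\Gamma\s\ge\s'$. Now let $i\in S(\s)$, with a sequence $w$ as above. Expand $D_{[1,z]}D_w(\d(\Gamma)\rt\s')$ by the Leibniz rule and choose a term containing $\tau_i$. In this term, each letter of $(w,z,\dots,1,0)$ is supplied either by $\d(\Gamma)$ or by $\s'$, the last one being the letter of $\tau_i$. Those supplied by $\s'$ form a word of $\s'$.

If the move slides $z$, then $\s'$ cannot supply $z$. So it supplies all the other letters, and $i\in S(\s')$.

Otherwise $\pm z\notin\Gamma$, and $\s'$ supplies $z$. If it supplies all the final letters $z,\dots,0$, then $i\in S(\s')$. If not, let $l$ be the largest one which it does not supply. Then a word of $\s'$ ends with $z,\dots,l+1$ followed by some letters from $[0,l-1]$. For $k=l+1,\dots,z$ in turn, all letters after this occurrence of $k$ are at most $k-2$, so we can move $k$ to the end and flip it. We obtain a word of $\s'$ containing $-z$.

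Thus $\mu^*(\s')\ge\theta\ot\s_c$ for an irreducible $\theta$ whose cuspidal support contains $-z$ and no letter $\ge z$. Embed $\theta$ in $\d(\Delta_1)\times\dots\times\d(\Delta_r)$ as in (P3). The segment containing $-z$ has negative midpoint, hence so does $\Delta_1$. But $D_{\Delta_1}\s'\ne0$, which contradicts (P2).
\end{proof}

\begin{proposition}\label{single}
The set $S(\s)$ has exactly one element. If $\s_1,\s_2$ are twins for the removal of a pair $(y,z)$, where $z$ is their largest block on the line, then $S(\s_1)\ne S(\s_2)$.
\end{proposition}

\begin{proof}
We first prove that $|S(\s)|\le1$, by induction on the length of the words of $\s$. Suppose that $D_{[1,z]}D_w\s\ge\tau_i$. If $w$ is empty, then $0$ and $z$ are the only blocks on the line, by (\ref{count}). So $D_{[1,z]}\s$ is irreducible by Corollary \ref{segment}, and $S(\s)=\{i\}$. Otherwise the first letter $x$ of $w$ is different from $z$, and $D_x\s\ne0$. This gives a move which leaves $z$ in place, and Lemma \ref{suffix} applies.

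Next let $\s_1,\s_2$ be twins as in the statement, contained in $I=\d[-y,z]\rt\s'$, and let $i=\pm1$. Take a word $w$ of $\s'$. Then $D_wI\ge\d[-y,z]\rt\s_c$. The representation $\theta=\d[1,y]\times\d[1,z]$ is irreducible, so by (P1) there is an irreducible $\pi\le I$ with $\mu^*(D_w\pi)\ge\theta\ot\tau_i$. Taking the two factors of $\theta$ in either order, we get
\[
D_{[1,z]}D_{[1,y]}D_w\pi\ge\tau_i\qquad\text{and}\qquad D_{[y+1,z]}D_w\pi\ne0.
\]
By (\ref{count}), the letters of $w$ on our line are smaller than $y$. So $D_w$ commutes with $D_{[y+1,z]}$, and $D_{[y+1,z]}\pi\ne0$. By (\ref{DI}), $D_{[y+1,z]}$ kills $I-\s_1-\s_2$. Hence $\pi$ is one of the twins, and $i\in S(\pi)$. Thus $S(\s_1)\cup S(\s_2)=\{1,-1\}$, and the two sets are distinct singletons.

Finally, the words of $\s$ contain $0$, so $\s$ admits a removal by Corollary \ref{positive}. If it removes $z$, we have just seen that $S(\s)\ne\emptyset$. Otherwise this follows from Lemma \ref{suffix} by induction.
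\end{proof}

\begin{definition}\label{defsingle}
On a non-integral good line put $\e_\s(-\half)=1$. On a good line with $\alpha_\rho=0$ and largest block $z$, let $\e_\s(z)$ be the element of $S(\s)$. In both cases extend $\e_\s$ to all blocks of the line by requiring that $\e_\s(y)\e_\s(x)=\e_\s(y,x)$ for consecutive $y<x$ in $J^+(\s)$.
\end{definition}

The smallest block $x$ of a non-integral line thus has sign $1$ exactly when $D_{[1/2,x]}\s\ne0$. So $\e_\s$ is the function of \cite[Definition 4.4]{KM}.

\begin{thrm}\label{signs}
Under a move, every surviving block keeps its sign, if it has one. Here a block which is slid from $x\ge1$ to $x-1$ counts as surviving. Moreover, twins have different $\e$-functions.
\end{thrm}

\begin{proof}
By Lemma \ref{far} and Theorem \ref{pairs}(4), a move $\s\to\s'$ preserves the product of the signs of any two surviving elements of $J^+(\s)$ on the same line. It is therefore enough to find, on each line concerned, one survivor which keeps its sign. On a non-integral line take $-\half$. If $\alpha_\rho=0$ and the largest block $z$ survives, take $z$ and use Lemma \ref{suffix} and Proposition \ref{single}.

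There remains the removal of $(y,z)$, where $y$ has a predecessor $c$. We have $\e_\s(c)=\e_\s(c,y)\e_\s(z)$. Both factors change when $\s$ is replaced by its twin, by Theorem \ref{pairs}(2) and Proposition \ref{single}. So we may assume that $\e_\s(c,y)=1$. Let $\s\to\s''$ be the removal of $(c,y)$. By Theorem \ref{pairs}(3), $\s'=D_{[c+1,z]}\s''$, so $\s'$ is obtained from $\s''$ by sliding the largest block from $z$ to $c$. Lemma \ref{suffix} now gives
\[
\e_\s(c)=\e_\s(z)=\e_{\s''}(z)=\e_{\s'}(c).
\]

Consider twins for the removal of $(y,x)$, with result $\s'$. If $J^+(\s')$ meets the line of $x$, they are distinguished by Theorem \ref{pairs}(1) or (2). Otherwise the line is integral, and summing $m_{\s'}$ over it gives $\alpha_\rho+n_{\s'}(0)=0$. So $\alpha_\rho=0$, and Proposition \ref{single} distinguishes them.
\end{proof}

\section{Classification of discrete series}

We continue to identify a pair $(a,\rho)$ with the letter $\nu^{(a-1)/2}\rho$.

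\begin{definition}\label{deftriple}
A \emph{Jordan triple} $t=(J,\s_c,\e)$ consists of a finite set $J$ of good letters $\ge0$, the representation $\s_c$, and the following signs: $\e(y,x)$ for all consecutive $y<x$ in $J$, and $\e(x)$ for all $x\in J$ whose line is non-integral or has $\alpha_\rho=0$. We require that $\e(y,x)=\e(y)\e(x)$ whenever all three are defined.

If $\e(y,x)=1$, the \emph{removal} of $(y,x)$ gives the Jordan triple described in Theorem \ref{main}(3), which is said to be subordinated to $t$. The triple $t$ is of \emph{alternated type} if it admits no removal and, for every good line $L$,
\begin{equation}\label{alt}
|J\cap L|-\eta_L=|J(\s_c)\cap L|.
\end{equation}
Here $\eta_L=1$ if $L$ is non-integral, meets $J$, and $\e(\min(J\cap L))=1$; otherwise $\eta_L=0$. The triple is \emph{admissible} if some sequence of removals, possibly empty, takes it to a triple of alternated type.
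\end{definition}

\begin{remark}
Condition (\ref{alt}) says that the increasing bijection of \cite[Definition 5.1]{KM} exists. The wording there mentions only the lines which meet $J$. It has to be read as applying to all lines, since by Proposition \ref{blocks} a discrete series has at least as many blocks on each line as $\s_c$.
\end{remark}

We also define the \emph{slide} of $x\in J$ for triples. If $x\ge1$ and $x-1\notin J$, it replaces $x$ by $x-1$ and keeps all signs. If $x=\half$ and $\e(x)=1$, it deletes $x$ and keeps the remaining signs.

Put $t(\s)=(J(\s),\s_c,\e_\s)$, and let $\Pi(t)$ be the set of isomorphism classes of discrete series with $t(\s)=t$. By Proposition \ref{down} and the definition of $\e_\s$, the same moves are defined for $\s$ as for $t(\s)$. By Lemma \ref{far} and Theorems \ref{pairs}(4) and \ref{signs}, a move $\s\to\s'$ takes $t(\s)$ to $t(\s')$.

\begin{proposition}\label{bij}
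Every move $t\to t'$ of Jordan triples induces a bijection $\Pi(t)\to\Pi(t')$.
\end{proposition}

\begin{proof}
Let $\s'\in\Pi(t')$. For the slide of $x$, Proposition \ref{up} gives exactly one $\s$ with $D_x\s=\s'$, and $\s\to\s'$ is a slide by (\ref{mstep}). As $t$ is the only triple which this slide takes to $t'$, we have $t(\s)=t$.

The removal of $(y,x)$ takes at most two triples to $t'$. Indeed, if single blocks on the line have signs, such a triple is determined by the common sign of $y$ and $x$. If they do not, the only signs to be chosen are those of the adjacent pairs $(c,y)$ and $(x,b)$, and their product is prescribed when both pairs exist. On the other hand, exactly two discrete series give $\s'$ by this removal, and their triples are different by Theorem \ref{signs}. So exactly one of them has the triple $t$.
\end{proof}

\begin{thrm}\label{classif}
The set $\Pi(t)$ has one element if the Jordan triple $t$ is admissible, and is empty otherwise.
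\end{thrm}

\begin{proof}
Suppose first that $t$ admits no move. A discrete series admits no move exactly when all $D_x$ kill it, that is, when it is $\s_c$. So $\Pi(t)=\{\s_c\}$ if $t=t(\s_c)$, and $\Pi(t)=\emptyset$ otherwise. On each line, $J$ is an initial part of the non-negative letters, all pairs have sign $-1$, and so does the block $\half$ if it is present. Hence $t$ is of alternated type if and only if $J=J(\s_c)$. This is equivalent to $t=t(\s_c)$, since $J(\s_c)$ does not meet the lines with $\alpha_\rho=0$. The theorem therefore holds for $t$.

Suppose next that $t$ admits no removal. A slide preserves this property. It also preserves the left side of (\ref{alt}): when $\half$ is deleted, both $|J\cap L|$ and $\eta_L$ drop by one. As slides decrease $\sum_{x\in J}(2x+1)$, finitely many of them lead to a triple with no move. By Proposition \ref{bij}, $|\Pi(t)|$ is $1$ if $t$ is of alternated type, and $0$ otherwise.

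For arbitrary $t$, perform removals in any order until a triple $t_0$ with no removal is reached. Then $|\Pi(t)|=|\Pi(t_0)|$. If $t$ is admissible, we can arrange that $t_0$ is of alternated type. If $t$ is not admissible, then $t_0$ is not of alternated type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{classif}, applied to every $\s_c$, shows that $\s\mapsto t(\s)$ is a bijection onto the admissible triples. Part (1) holds by construction, and (2) follows from Corollary \ref{positive}.

In (3), put $y=\frac{a_--1}{2}$ and $x=\frac{a-1}{2}$, and let $\s\to\s'$ be the removal of $(y,x)$. Then $(\Jord',\s_c,\e')=t(\s')$ is admissible by Theorem \ref{classif}. Corollary \ref{segment} gives $\s\h\d[-y,x]\rt\s'$, and shows that $\tau=D_{[y+1,x]}\s$ is a subrepresentation of $T=\d_y\rt\s'$ with the required property. It is the only one, since $\s\h\d[y+1,x]\rt\tau'$ with $\tau'$ irreducible implies $\tau'\le D_{[y+1,x]}\s$. Finally, (i) is Theorem \ref{pairs}(1), while (ii) and (iii) are Theorem \ref{pairs}(2) for $c\ge0$ and for $c=-\half$, respectively.
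\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{As} M.~Asgari, \emph{Local $L$-functions for split spinor groups}, Canad. J. Math. 54 (2002), 673--693.

\bibitem{At} H.~Atobe, \emph{Jacquet modules and local Langlands correspondence}, Invent. Math. 219 (2020), 831--871.

\bibitem{AM} H.~Atobe and A.~M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023), 380--418.

\bibitem{AMS} A.-M.~Aubert, A.~Moussaoui and M.~Solleveld, \emph{Affine Hecke algebras for classical $p$-adic groups}, arXiv:2211.08196.

\bibitem{BG} D.~Ban and D.~Goldberg, \emph{$R$-groups, elliptic representations, and parameters for $GSpin$ groups}, arXiv:1301.2829.

\bibitem{EK} N.~Enomoto and M.~Kashiwara, \emph{Symmetric crystals and affine Hecke algebras of type B}, arXiv:math/0608079.

\bibitem{Gr} I.~Grojnowski, \emph{Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.

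\bibitem{Jan} C.~Jantzen, \emph{Tempered representations for classical $p$-adic groups}, Manuscripta Math. 145 (2014), 319--387.

\bibitem{Kim} Y.~Kim, \emph{Strongly positive representations of $GSpin_{2n+1}$ and the Jacquet module method}, with an appendix by I.~Mati\'c, Math. Z. 279 (2015), 271--296.

\bibitem{KM} Y.~Kim and I.~Mati\'c, \emph{Discrete series of odd general spin groups}, arXiv:1706.01111.

\bibitem{Ko} T.~Konno, \emph{A note on the Langlands classification and irreducibility of induced representations of $p$-adic groups}, Kyushu J. Math. 57 (2003), 383--409.

\bibitem{Moe1} C.~M{\oe}glin, \emph{Sur la classification des s\'eries discr\`etes des groupes classiques $p$-adiques: param\`etres de Langlands et exhaustivit\'e}, J. Eur. Math. Soc. 4 (2002), 143--200.

\bibitem{Moe2} C.~M{\oe}glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614 (2014), 295--336.

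\bibitem{MT} C.~M{\oe}glin and M.~Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002), 715--786.

\bibitem{Mu} G.~Mui\'c, \emph{Composition series of generalized principal series; the case of strongly positive discrete series}, Israel J. Math. 140 (2004), 157--202.

\bibitem{Sh} F.~Shahidi, \emph{Fourier transforms of intertwining operators and Plancherel measures for $GL(n)$}, Amer. J. Math. 106 (1984), 67--111.

\bibitem{Sil1} A.~J.~Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Mathematical Notes 23, Princeton University Press, 1979.

\bibitem{Sil2} A.~J.~Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. 111 (1980), 571--587.

\bibitem{Tad1} M.~Tadi\'c, \emph{On regular square integrable representations of $p$-adic groups}, Amer. J. Math. 120 (1998), 159--210.

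\bibitem{Tad2} M.~Tadi\'c, \emph{On invariants of discrete series representations of classical $p$-adic groups}, Manuscripta Math. 135 (2011), 417--435.

\bibitem{Tad3} M.~Tadi\'c, \emph{On tempered and square integrable representations of classical $p$-adic groups}, Sci. China Math. 56 (2013), 2273--2313.

\bibitem{Wa} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem{Xu} B.~Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017), 441--502.

\bibitem{Zel} A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
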